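# A short proof of the completion theorem for fusion systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bárcenas and Cantarero proved that the twisted $K$-theory of the classifying space of a $p$-local finite group is the completion of its group of twisted representations. We give a short proof. The completion is computed directly from the regular representation. The twisting is removed by one exact sequence, which embeds twisted $K$-theory in the ordinary $K$-theory of a central extension.

## 1. Introduction

### The theorem

Let $(S,\mathcal F,\mathcal L)$ be a $p$-local finite group [BLO], with classifying space $X=|\mathcal L|^\wedge_p$. A virtual complex representation of $S$ is *$\mathcal F$-invariant* if its character is constant on $\mathcal F$-conjugacy classes. Let $R(\mathcal F)$ be the Grothendieck ring of invariant representations, and let $I$ be its augmentation ideal.

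Let $A\subset U(1)$ be a finite cyclic $p$-group. Write $\hat A$ for its character group and $\lambda\in\hat A$ for the inclusion. As in [BC], let $\alpha$ be an $A$-valued $2$-cocycle for $(S,\mathcal F,\mathcal L)$, so that it represents a class in $H^2(X;A)$. Let $\beta(\alpha)\in H^3(X;\mathbb Z)$ be its Bockstein.

The cocycle determines a *central extension* [BCGLO, Theorems 6.8 and 6.13]. This is a $p$-local finite group, with $p$-group $T=S_\alpha$, fusion system $\mathcal E=\mathcal F_\alpha$ and classifying space $Y$. It has the following properties.

* **(C1)** The group $A$ is central in $T$, with $S=T/A$ and $\mathcal F=\mathcal E/A$. Every morphism of $\mathcal E$ extends to one that is the identity on $A$.
* **(C2)** Up to homotopy equivalence, $Y\to X$ is the principal $BA$-bundle classified by $\alpha$, and $BT\to Y$ is a map of principal $BA$-bundles over $BS\to X$. The action on $BT$ is induced by the multiplication $A\times T\to T$.

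An $\alpha$-twisted representation of $S$ is the same thing as a representation of $T$ on which $A$ acts through $\lambda$. By definition, it is $\mathcal F$-invariant if this representation of $T$ is $\mathcal E$-invariant. The Grothendieck group ${}^\alpha R(\mathcal F)$ of the invariant ones is an $R(\mathcal F)$-module.

**Theorem** ([BC, Theorems 3.1 and 5.4]). *There are a ring isomorphism and a compatible module isomorphism*
$$R(\mathcal F)^\wedge_I\cong K^0(X),\qquad {}^\alpha R(\mathcal F)^\wedge_I\cong{}^{\beta(\alpha)}K^0(X).$$

### What we quote

Besides the central extension, which is needed to state the theorem, and the formal properties of twisted $K$-theory, we use two results. Both are also quoted in [BC]. Neither involves a twisting or the ring $R(\mathcal F)$.

**(A) Atiyah's theorem for $p$-groups** [A, AS1]. *For a finite $p$-group $P$, the map $V\mapsto EP\times_PV$ induces a natural ring isomorphism $R(P)^\wedge_{I(P)}\cong K^0(BP)$, and $K^1(BP)=0$.*

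**(B) Stable elements** [CCM, Theorem 4.2]. *For every $p$-local finite group $(S,\mathcal F,\mathcal L)$ and every generalized cohomology theory $k^*$, restriction identifies $k^*(|\mathcal L|^\wedge_p)$ with*
$$\{z\in k^*(BS):\ \varphi^*z=z|_{BP}\text{ for all }\varphi\colon P\to S\text{ in }\mathcal F\}.$$

In [CCM] the condition is imposed only for centric $P$. This is equivalent, by Alperin's fusion theorem [BLO, Theorem A.10].

By (B), the group $H^3(X;\mathbb Z)$ is killed by $|S|$. Each of its elements is therefore some $\beta(\alpha)$, so the theorem covers all twistings in $H^3(X;\mathbb Z)$.

### Previous work and what is new

The theorem extends Atiyah's theorem and its twisted form, which is due to C. Dwyer for finite groups and to Lahtinen for compact Lie groups (see [L]). To my knowledge, the proof in [BC] is the only one in the literature. In addition to (A) and (B), it uses:

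1. a classification of the prime ideals of $R(\mathcal F)$, in order to compare adic topologies (§2 of [BC]);
2. a characteristic biset adapted to $A$, and a stable elements formula for twisted representations (4.3–4.5);
3. a stable elements theorem for twisted $K$-theory, proved with a $BA$-equivariant stable idempotent (5.3);
4. Lahtinen's twisted completion theorem;
5. an exchange of completion with limits over the centric orbit category (3.1 and 5.4).

What is new here is a proof that needs none of these five steps. It consists of two short lemmas. Lemma 1 writes down the completion explicitly. Lemma 2 identifies the sum of the $K$-groups of $X$, twisted by all multiples of $\beta(\alpha)$, with a subgroup of the untwisted group $K^0(Y)$. The two descriptions then coincide. The proof also gives the additive structure of ${}^{\beta(\alpha)}K^0(X)$ and the vanishing of ${}^{\beta(\alpha)}K^1(X)$, which are not stated in [BC].

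Both lemmas have antecedents. Lemma 1 adapts the classical comparison of the $I(P)$-adic and $p$-adic topologies for a $p$-group $P$ (see [AT]). Decomposition by central characters is standard in equivariant $K$-theory [FHT, L] and for sheaves on gerbes [BS]. It also has a categorical, $p$-complete form in the chromatic Fourier transform [BCSY]. Lemma 2 is an elementary integral version of that idea, with an explicit error term. We prove both lemmas directly.

## 2. The completion

We identify virtual representations with their characters, and put $q=|S|$.

Say that $f\in R(T)$ has *weight* $\chi\in\hat A$ if $f(at)=\chi(a)f(t)$ for all $a\in A$ and $t\in T$. Every irreducible character has a weight, by Schur's lemma. So each $f\in R(T)$ is uniquely a sum of elements $f_\chi\in R(T)$ of weight $\chi$, namely
$$f_\chi(t)=\frac1{|A|}\sum_{a\in A}\chi(a)^{-1}f(at).$$
If $t$ and $t'$ are $\mathcal E$-conjugate, then so are $at$ and $at'$, by (C1). Hence $f_\chi$ is invariant whenever $f$ is. The ring $R$ of $\mathcal E$-invariant virtual characters of $T$ therefore splits by weight:
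$$R=\bigoplus_{\chi\in\hat A}R_\chi .$$

The character $\rho_\chi=\operatorname{Ind}_A^T\chi$ equals $q\chi$ on $A$ and vanishes elsewhere, so it lies in $R_\chi$. By Frobenius reciprocity it contains every irreducible character of weight $\chi$. Each element of $R_\chi$ thus becomes a genuine character after adding a multiple of $\rho_\chi$. So $R_\chi$ is the Grothendieck group of invariant representations of weight $\chi$. In particular,
$$R_1=R(\mathcal F),\qquad R_\lambda={}^\alpha R(\mathcal F).$$

For a subgroup $M$ of a representation ring, extend $\dim\colon M\to\mathbb Z$ linearly over the $p$-adic integers $\mathbb Z_p$, and put
$$\overline M=\{x\in\mathbb Z_p\otimes M:\ \dim x\in\mathbb Z\}.$$

**Lemma 1.** *The $I$-adic completion of $R_\chi$ is $\overline{R_\chi}$.*

*Proof.* Let $N\subset R_\chi$ be the kernel of $\dim$. We first show that the filtrations $I^kR_\chi$ and $p^kN$ define the same topology on $R_\chi$.

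The element $u=q-\rho_1\in I$ takes the value $q$ outside $A$, and the elements of $N$ vanish on $A$. Hence
$$q^kN=u^kN\subset I^kR_\chi .$$

For the converse, let $\zeta=e^{2\pi i/|T|}$. The eigenvalues in any representation of $T$ are powers of $\zeta$, so elements of $I$ take values in $(1-\zeta)\mathbb Z[\zeta]$. Also $(1-\zeta)^{|T|}\in p\mathbb Z[\zeta]$, by the binomial theorem. Given $k$, it follows that for large $j$ every $f\in I^jR_\chi$ takes values in $p^k|T|\,\mathbb Z[\zeta]$. Its inner products with the irreducible characters then lie in $p^k\mathbb Z[\zeta]\cap\mathbb Z=p^k\mathbb Z$. So $f/p^k$ is a virtual character. It is invariant, of weight $\chi$ and of dimension $0$. Thus $I^jR_\chi\subset p^kN$.

Now write $R_\chi=\mathbb Zm\oplus N$, with $d=\dim m>0$. We have shown that the completion is $\mathbb Zm\oplus(\mathbb Z_p\otimes N)$. Since $d$ divides $\dim\rho_\chi=q$, it is a power of $p$. So any $c\in\mathbb Z_p$ with $cd\in\mathbb Z$ is an integer, and the completion equals $\overline{R_\chi}$. ∎

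This identification is the continuous extension of the inclusion of $R_\chi$ in the $p$-adic ring $\mathbb Z_p\otimes R(T)$. It therefore respects products.

Apply the lemma with $A=1$ to the fusion system of a finite $p$-group $P$ on itself. Then (A) takes its familiar form
$$K^0(BP)=\overline{R(P)},\qquad K^1(BP)=0, \tag{1}$$
naturally in $P$.

The ring $R$ is the common kernel of the finitely many maps $R(T)\to R(P)$, $f\mapsto\varphi^*f-f|_P$, for $\varphi\colon P\to T$ in $\mathcal E$. Since $\mathbb Z_p$ is flat over $\mathbb Z$, statement (B) for $\mathcal E$ and (1) show that restriction to $BT$ gives
$$K^0(Y)=\overline R,\qquad K^1(Y)=0. \tag{2}$$

## 3. Removing the twisting

We recall the formal properties of twisted $K$-theory [AS2, FHT]. Let $PU\simeq BU(1)$ be the projective unitary group of Hilbert space. It acts by conjugation on the Atiyah–Segal space $\mathrm{Fred}$ of Fredholm operators. A twisting of a space $Z$ is a principal $PU$-bundle $Q\to Z$, and the twisted $K^0$-group is $\pi_0$ of the space of equivariant maps $Q\to\mathrm{Fred}$. This space is the zeroth space of a $2$-periodic spectrum, natural in $Q$. The resulting groups form a cohomology theory on spaces over $Z$, taking disjoint unions to products.

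If $F\colon W\to\mathrm{Fred}$ and $g\colon W\to PU$ are maps, then the class of $g^{-1}Fg$ in $K^0(W)$ is the class of $F$ times the line bundle classified by $g$. This fixes our sign for the equivalence $PU\simeq BU(1)$. For the opposite sign, compose the isomorphisms of the theorem with duality of representations.

Let $E\to B^2A=K(A,2)$ be the universal principal $BA$-bundle. For $\chi\in\hat A$, let $Q_\chi\to B^2A$ be the twisting classified by
$$B^2\chi\colon B^2A\to B^2U(1)=K(\mathbb Z,3).$$
For a space $Z$ over $B^2A$, let $\tilde Z\to Z$ be the pullback of $E$, and let $K^*_\chi(Z)$ be $K$-theory twisted by the pullback of $Q_\chi$. Regarding $X$ as a space over $B^2A$ by means of $\alpha$, we have
$$\tilde X=Y,\qquad K_1^*(X)=K^*(X),\qquad K^*_\lambda(X)={}^{\beta(\alpha)}K^*(X).$$

Since $E$ is contractible, the map $E\to B^2A$ has a lift $s_\chi\colon E\to Q_\chi$. For $\chi=1$, take the product bundle and the constant lift. The lift trivializes the twisting over $\tilde Z$. Precomposition with it defines a natural $K^*(Z)$-linear map
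$$\Phi_\chi\colon K^*_\chi(Z)\to K^*(\tilde Z),$$
which is induced by a map of spectra. The map $\Phi_1$ is ordinary pullback.

On fibres, $s_\chi$ is homotopic to $\Omega B^2\chi=B\chi\colon BA\to PU$. Write $s_\chi(be)=s_\chi(e)\,g(b,e)$ for $b\in BA$ and $e\in E$. As $E$ is contractible, $g\colon BA\times E\to PU$ is homotopic to $(b,e)\mapsto B\chi(b)$. An equivariant map $F$ satisfies $F(s_\chi(be))=g^{-1}F(s_\chi(e))\,g$. So the action $\mu\colon BA\times\tilde Z\to\tilde Z$ satisfies
$$\mu^*\Phi_\chi(z)=\chi\times\Phi_\chi(z)\qquad\text{for } z\in K^0_\chi(Z). \tag{3}$$

Put $\Phi=\sum_\chi\Phi_\chi$ and $D=K^0(BA)/R(A)$. By (1), $D\cong(\mathbb Z_p/\mathbb Z)\otimes I(A)$, so multiplication by $p$ is bijective on $D$. Let $r\colon K^0(Y)\to D$ be given by restriction to a fibre $BA$ of $Y\to X$.

**Lemma 2.** *There is an exact sequence*
$$0\to\bigoplus_\chi K^0_\chi(X)\xrightarrow{\ \Phi\ }K^0(Y)\xrightarrow{\ r\ }D\to\bigoplus_\chi K^1_\chi(X)\xrightarrow{\ \Phi\ }K^1(Y).$$

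*Proof.* The cofibre of $\Phi$ is a cohomology theory $h^*$ on spaces over $B^2A$, with a natural long exact sequence
$$\cdots\to h^{i-1}(Z)\to\bigoplus_\chi K^i_\chi(Z)\to K^i(\tilde Z)\to h^i(Z)\to\cdots .$$

First let $Z$ be a point. The class $\Phi_\chi(1)\in K^0(BA)$ has rank one, so restricting (3) to $BA\times\{1\}$ gives $\Phi_\chi(1)=\chi$. Thus $\Phi$ is the inclusion $R(A)\subset K^0(BA)$ in even degrees. Its source and target vanish in odd degrees. Hence
$$h^{\mathrm{even}}(\mathrm{pt})=D,\qquad h^{\mathrm{odd}}(\mathrm{pt})=0.$$

It remains to show that restriction $h^*(X)\to h^*(\mathrm{pt})$ is an isomorphism. Since $p$ is invertible on $D$, we have $H^i(BS;D)=0$ for $i>0$. By (B), it follows that $H^*(X,\mathrm{pt};D)=0$. The Atiyah–Hirzebruch spectral sequence for $h^*(X,\mathrm{pt})$ has constant coefficients, because $B^2A$ is simply connected. Its $E_2$-term is therefore zero, and $h^*(X,\mathrm{pt})=0$.

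(Convergence causes no difficulty. For the skeleton $X^{k+1}$, the $E_2$-term is concentrated in column $k+1$. So every map $h^*(X^{k+1},\mathrm{pt})\to h^*(X^k,\mathrm{pt})$ is zero, and both $\lim$ and $\lim^1$ vanish in Milnor's exact sequence.) ∎

## 4. Proof of the theorem

By (2), an element $y\in K^0(Y)$ is uniquely a sum $\sum_\chi y_\chi$ with $y_\chi\in\mathbb Z_p\otimes R_\chi$ and $\sum_\chi\dim y_\chi\in\mathbb Z$. Its restriction to $BA$ is $\sum_\chi(\dim y_\chi)\,\chi$. This lies in $R(A)$ exactly when every $\dim y_\chi$ is an integer. So $\ker r=\bigoplus_\chi\overline{R_\chi}$, and Lemma 2 gives an isomorphism
$$\Phi\colon\bigoplus_\chi K^0_\chi(X)\xrightarrow{\ \cong\ }\bigoplus_\chi\overline{R_\chi}.$$

This isomorphism preserves the summands. Indeed, pullback along the multiplication $A\times T\to T$ sends $y$ to
$$\sum_{\psi\in\hat A}\psi\times y_\psi\in\mathbb Z_p\otimes R(A\times T).$$
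If $y$ is in the image of $\Phi_\chi$, this pullback equals $\chi\times y$, by (3), (C2) and (1). Comparing coefficients gives $y=y_\chi$.

With Lemma 1, we obtain for every $\chi$ an isomorphism
$$\Phi_\chi\colon K^0_\chi(X)\xrightarrow{\ \cong\ }\overline{R_\chi}=(R_\chi)^\wedge_I .$$
For $\chi=1$ it is given by pullback to $BT$, so it is a ring isomorphism $K^0(X)\cong R(\mathcal F)^\wedge_I$. For $\chi=\lambda$ it is a $K^0(X)$-linear isomorphism ${}^{\beta(\alpha)}K^0(X)\cong{}^\alpha R(\mathcal F)^\wedge_I$. ∎

Under this isomorphism, an invariant twisted representation $V$ corresponds to the unique twisted class whose image in $K^0(BT)$ is the class of $ET\times_TV$.

**Corollary.** *Let $n$ be the rank of ${}^\alpha R(\mathcal F)$. Then*
$${}^{\beta(\alpha)}K^0(X)\cong\mathbb Z\oplus\mathbb Z_p^{\,n-1},\qquad{}^{\beta(\alpha)}K^1(X)=0 .$$

*Proof.* The first claim follows from the theorem and the last paragraph of the proof of Lemma 1. For the second, let $c\in\mathbb Z_p$. The element $c(\rho_\chi-\rho_1)\in K^0(Y)$ restricts to $cq(\chi-1)$ on $BA$. These elements generate $qD=D$, so $r$ is onto. Since $K^1(Y)=0$, Lemma 2 gives the claim. ∎
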